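\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{ques}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\ZD}{ZD}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Universality for zero-divisors in Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to explicit factors, every affine variety over a number field, and
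hence every finite homotopy type, occurs among the spaces of
Cayley-Dickson zero-divisors with annihilators of a fixed dimension.
In contrast, the space of all zero-divisors and the space of pairs with
product zero are highly connected.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_n$ denote the real Cayley-Dickson algebra of dimension $2^n$.
These algebras have zero-divisors as soon as $n \geq 4$. Cohen
\cite{Co} proposed that the resulting spaces could be useful in homotopy
theory, and this led Biss, Dugger, and Isaksen \cite{BDI} to ask for
their topology. They stratified the zero-divisors by the dimension of
the annihilator, showed that the stratum with the largest annihilators
consists of $2^{n-4}$ copies of the Stiefel manifold $V_2(\R^7)$, and
posed the problem of describing the other strata. Together with
Christensen \cite{BCDI}, they then proved that the zero-divisors whose
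annihilators are within $c$ dimensions of the maximum form a space whose
components stabilize as $n$ grows. They asked for the geometry of these
stable components.

The purpose of this paper is to show what kind of answer these two
problems have. The strata are as complicated as arbitrary algebraic
varieties, even in the stable range. Theorem \ref{thm:main} realizes
any given affine variety over a number field, multiplied by Stiefel
manifolds, a torus, and a Euclidean space, as a union of connected
components of a stratum. Theorem \ref{thm:homology} shows that the
complexity does not cancel when the strata are glued together to form
the compact stable spaces of \cite{BCDI}. Finally, Theorem
\ref{thm:conn} shows that none of it is visible in the low-dimensional
homotopy groups of the space of all zero-divisors.

Earlier topological results mostly concern $A_4$. There the
zero-divisors of unit length form $V_2(\R^7)$, and the pairs of unit
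vectors with product zero form the Lie group $G_2$ \cite{M1,BDI}; see
\cite{R} for their Riemannian geometry. For general $n$, Moreno
\cite{M2} embedded the space of such pairs in a complex Stiefel
manifold, Zhilina \cite{Z} studied the annihilators of doubly
alternative elements, and Koebisu \cite{K} factored the determinant of
left multiplication. The last paper lists the description of the strata
as an open question even for $A_5$.

Our starting point is the splitting of $A_n$ introduced in \cite{BCDI}.
In Sections \ref{sctn:cd} and \ref{sctn:coord} we complexify it and
iterate it down to the octonions, obtaining coordinates indexed by a
binary tree. Section \ref{sctn:sparse} treats elements with few
non-zero coordinates. Their annihilators are computed by a simple
matrix, and they are rigid: no further coordinate can be turned on
without shrinking the annihilator. Section \ref{sctn:linear} contains
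the main construction, which places the non-zero coordinates so that the
matrix encodes a prescribed linear system. The three theorems are
proved in Sections \ref{sctn:univ}, \ref{sctn:stable}, and
\ref{sctn:conn}.

Several ideas come from elsewhere. The encoding of polynomial equations
by points and lines is von Staudt's. Its use in universality theorems
is due to Mn\"ev \cite{Mn}; see \cite{BB,V} for two well-known
descendants. The degeneracy loci of a general alternating $3$-form are
studied in \cite{DFMR}. The index estimate in Section \ref{sctn:conn}
is modeled on Bott's proof of the Lefschetz hyperplane theorem
\cite{Bo}.

Our constructions need very large $n$ and $c$, so they give no
description of the strata in a particular small algebra such as $A_5$.
Also, we do not compute the homology of the space of all zero-divisors
beyond the range of Theorem \ref{thm:conn}.

\subsection{Statement of Results}

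Write $\Ann(x)$ for the kernel of left multiplication by $x$. Following
\cite{BDI,BCDI,M2}, we consider four spaces for each $n \geq 4$:
\begin{align*}
\ZD(A_n) &= \{ x \in A_n : |x| = 1,\ \Ann(x) \neq 0 \}, \\
\ZD_k(A_n) &= \{ x \in A_n : |x| = 1,\ \dim \Ann(x) = k \}, \\
T^c_n &= \{ x \in A_n : |x| = 1,\ \dim \Ann(x) \geq 2^n - 4n + 4 - c \}, \\
X_n &= \{ (x,y) \in A_n \times A_n : |x| = |y| = 1,\ xy = 0 \}.
\end{align*}
Here $2^n - 4n + 4$ is the largest dimension of the annihilator of a
non-zero element. If $c$ is a multiple of $4$ and $n \geq \frac{c}{4} + 4$,
then $T^c_{n+1}$ consists of two disjoint copies of $T^c_n$
\cite[Section 8]{BCDI}. Varieties are complex and reduced, they may be
reducible, and they carry the classical topology.

\begin{thm}
\label{thm:main}
Let $Y$ be a non-empty affine variety defined by polynomials with
algebraic coefficients. There are integers $b$, $c$, and $m$ with the
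following property. For all sufficiently large $n$, and for
$k = 2^n - 4n + 4 - c$, some union of connected components of
$\ZD_k(A_n)$ is homeomorphic to
\[
Y \times V_2(\R^7) \times V_4(\R^7)^b \times (S^1)^m \times \R^{4b+m}.
\]
The positive real multiples of its elements form a complex variety that
is isomorphic to the product of $Y$ with a smooth variety.
\end{thm}

This stratum is open in $T^c_n$. Hence every singularity of a variety
over a number field occurs, up to a smooth factor, on one of the stable
spaces.

\begin{cor}
\label{cor:homotopy}
For every connected finite simplicial complex $K$, some connected
component of some $\ZD_k(A_n)$ is homotopy equivalent to
\[
K \times V_2(\R^7) \times V_4(\R^7)^b \times (S^1)^m
\]
for some $b$ and $m$. In particular, for every finitely presented group
$\pi$, some component has fundamental group of the form $\pi \times \Z^m$.
\end{cor}

The next result is about the compact spaces $T^c_n$ themselves.

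\begin{thm}
\label{thm:homology}
Let $K$ be a non-empty finite simplicial complex. There are integers
$c$ and $j$ such that, for all sufficiently large $n$, the space $T^c_n$
has a connected component $T$ for which $\widetilde H_i(K;\Z)$ is a
direct summand of $H_{i+j}(T;\Z)$ for every $i$.
\end{thm}

For instance, every finite abelian group is a summand of a homology
group of some stable component. The spaces $\ZD(A_n)$ and $X_n$ behave
quite differently in low degrees. The second of them is the one that
arises in Cohen's approach to the Kervaire invariant; see \cite{Co,M2}.

\begin{thm}
\label{thm:conn}
Let $n \geq 4$. Then $\ZD(A_n)$ is $(2^{n-1} - 4)$-connected, and $X_n$
is $(2^{n-1} - 6)$-connected.
\end{thm}

Both bounds are attained when $n = 4$, because $\pi_5 V_2(\R^7) = \Z/2$
and $\pi_3 G_2 = \Z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cayley-Dickson algebras}
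\label{sctn:cd}

We use the conventions of \cite{BDI}. Thus $A_0 = \R$ and
$A_{n} = A_{n-1} \times A_{n-1}$, with
\[
(a,b)^* = (a^*, -b), \qquad (a,b)(c,d) = (ac - d^* b,\ da + bc^*).
\]
The inner product is $x \cdot y = \Re(xy^*)$. For imaginary $x$ and $y$,
define the \dfn{cross product} by $xy = -x \cdot y + x \times y$, and put
\[
\varphi(x,y,z) = (x \times y) \cdot z.
\]
The cross product is anti-commutative, and left multiplication by an
imaginary element is skew-adjoint \cite[Section 3]{BDI}. Therefore
$\varphi$ is alternating.

\subsection{Complexification}

Let $U_m = \Im(A_m) \otimes_{\R} \C$, and extend $\cdot$, $\times$, and
$\varphi$ to $U_m$ complex-multilinearly. The letter $i$, when used as
a scalar, belongs to the factor $\C$ and not to $A_m$. The Hermitian
inner product on $U_m$ is $z \cdot \bar z'$. Unless we say otherwise,
orthogonality refers to the bilinear form $z \cdot z'$.

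Let $a$, $b$, $a'$, and $b'$ be imaginary elements of $A_m$, and let
$z = a + ib$ and $z' = a' + ib'$. Expanding
$(aa' + b'b,\ b'a - ba')$ gives
\begin{equation}
\label{eq:product}
(a,b)(a',b') = \Big( -\Re(z \cdot \bar z') + \Re(z \times z'),\
\Im(z \cdot \bar z') - \Im(z \times z') \Big),
\end{equation}
where $\Re$ and $\Im$ now refer to the factor $\C$.

Fix $n \geq 4$. Let $W = U_{n-1}$, which has dimension
$N = 2^{n-1} - 1$. As in \cite{M2}, we identify $W$ with the subspace
$\Im(A_{n-1}) \times \Im(A_{n-1})$ of $A_n$. All zero-divisors lie in
this subspace \cite[Corollary 1.9]{M1}, \cite[Lemma 9.5]{BDI}.

\begin{defn}
For $z$ in $W$, let $\omega_z$ be the skew form $\varphi(z,-,-)$ on $W$.
Let $Z_r$ be the variety of non-zero $z$ in $W$ such that
$\rank \omega_z = r$.
\end{defn}

\begin{lemma}
\label{lem:ann}
If $z$ is a non-zero element of $W$, then
\[
\Ann(z) = \{ z' \in W : z \times z' = 0,\ z \cdot \bar z' = 0 \}.
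\]
Its real dimension is $2^n - 4 - 2 \rank \omega_z$. Hence
$\ZD_k(A_n) \cong Z_r / \R_{>0}$ when $k = 2^n - 4 - 2r$ is positive.
\end{lemma}

\begin{proof}
If $zz' = 0$ and $z' \neq 0$, then conjugation shows that $z'^*$ is a
zero-divisor, so $z'$ lies in $W$. Now apply (\ref{eq:product}). Thus
$\Ann(z)$ is the Hermitian complement of $\C z$ in $\ker \omega_z$, and
its complex dimension is $N - 1 - \rank \omega_z$.
\end{proof}

\subsection{Isotropic vectors in $\C^7$}

We write $\C^7$ for $U_3$. Let $\cN$ be the set of non-zero $a$ in
$\C^7$ with $a \cdot a = 0$. Let $\cN_2$ be the set of linearly
independent pairs $(f,g)$ of elements of $\cN$ with $f \cdot g = 0$.
Both are smooth connected varieties. Applying the Hermitian
Gram-Schmidt process and taking real and imaginary parts, we obtain
diffeomorphisms
\begin{equation}
\label{eq:stiefel}
\cN \cong V_2(\R^7) \times \R_{>0}, \qquad
\cN_2 \cong V_4(\R^7) \times \R^4.
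\end{equation}

\begin{lemma}
\label{lem:oct}
Let $a$ and $w$ belong to $\C^7$, with $a$ non-zero.
\begin{enumerate}
\item The rank of $\omega_a$ is $4$ if $a$ belongs to $\cN$, and it is
$6$ otherwise.
\item If $\omega_w$ restricts to zero on a hyperplane, then $w = 0$.
\item If $a$ belongs to $\cN$ and $\omega_w$ restricts to zero on
$\ker \omega_a$, then $w \cdot a = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero-divisors of $A_4$ are the pairs of orthogonal imaginary
octonions of equal non-zero length, and their annihilators have
dimension $4$ \cite[Sections 11 and 12]{BDI}. This gives (1), by Lemma
\ref{lem:ann}. Part (2) follows, because a skew form that restricts to
zero on a hyperplane has rank at most $2$.

For (3), alternativity of the octonions gives
$a \times (a \times x) = (a \cdot x) a - (a \cdot a) x$ for all $a$ and
$x$. Its polarization is
\[
a \times (w \times x) + w \times (a \times x) =
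(w \cdot x) a + (a \cdot x) w - 2 (a \cdot w) x.
\]
Let $a$ belong to $\cN$ and $x$ to $\ker \omega_a$. The first identity
gives $a \cdot x = 0$. By hypothesis $w \times x$ is orthogonal to
$\ker \omega_a$, so it equals $a \times y$ for some $y$. Then
$a \times (w \times x) = (a \cdot y) a$. The second identity now shows
that $(a \cdot w) x$ lies in $\C a$. Since $\ker \omega_a$ has dimension
$3$, we must have $a \cdot w = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Coordinates}
\label{sctn:coord}

The following lemma is a complex form of the multiplication formulas of
\cite[Section 4]{BCDI}. The symbol $\sum_{\mathrm{cyc}}$ denotes a sum
over the cyclic permutations of the three arguments.

\begin{lemma}
\label{lem:split}
Write an element of $U_{m+1}$ as $z = (a, b + \tau)$, with $a$ and $b$ in
$U_m$ and $\tau$ in $\C$. Put $u = a + ib$, $v = a - ib$, and
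$t = -i\tau$. Then $z \cdot z = u \cdot v - t^2$, and
\[
2\varphi(z_1,z_2,z_3) = \varphi(u_1,u_2,u_3) + \varphi(v_1,v_2,v_3) +
\sum_{\mathrm{cyc}} t_3 (u_1 \cdot v_2 - u_2 \cdot v_1).
\]
\end{lemma}

\begin{proof}
The first formula is immediate. In the second, both sides are
complex-trilinear, so we may assume that the $z_j$ lie in
$\Im(A_{m+1})$. Then $v_j = \bar u_j$. Both sides are alternating, so we
may also assume that $\tau_1 = \tau_2 = 0$. Now (\ref{eq:product}) gives
\[
\varphi(z_1,z_2,z_3) = \Re \varphi(u_1,u_2,u_3) +
\tau_3 \Im(u_1 \cdot \bar u_2),
\]
which is the desired formula.
\end{proof}

Fix $h \geq 0$. An \dfn{address} is a binary word of length $h$, and a
\dfn{node} is a binary word of length less than $h$, possibly empty. Let
$D_h$ be the vector space whose elements $z$ consist of a \dfn{block}
$z_p \in \C^7$ for each address $p$ and a scalar $t_\nu(z)$ for each node
$\nu$. For a word $\nu$ of length $l \leq h$, let $z^\nu \in D_{h-l}$
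consist of the coordinates of $z$ whose indices begin with $\nu$, with
that prefix deleted. Thus $z \mapsto (z^0, z^1, t_\emptyset(z))$
identifies $D_{h+1}$ with $D_h \oplus D_h \oplus \C$.

Define a symmetric form $G$ on each $D_h$ as follows. On $D_0$ it is the
dot product, and on $D_{h+1}$ it is
\[
G(x,y) = G(x^0,y^0) + G(x^1,y^1) + 2^{h+1} t_\emptyset(x) t_\emptyset(y).
\]
Define an alternating $3$-form on $D_h$ by
\begin{equation}
\label{eq:Omega}
\Omega(x,y,z) = \sum_p \varphi(x_p,y_p,z_p) + \sum_\nu \sum_{\mathrm{cyc}}
t_\nu(z) \big( G(x^{\nu 0}, y^{\nu 1}) - G(y^{\nu 0}, x^{\nu 1}) \big).
\end{equation}

\begin{prop}
\label{prop:coord}
There is a linear isomorphism $U_{h+3} \cong D_h$ under which
$2^h \varphi$ corresponds to $\Omega$.
\end{prop}

\begin{proof}
We use induction on $h$, and we construct at the same time an involution
$\theta$ of $U_{h+3}$ that preserves $\varphi$ and satisfies
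$2^h \, x \cdot \theta y = G(x,y)$. For $h = 0$, take identity maps.

For the inductive step, use the coordinates $(u,v',t)$ on $U_{h+4}$, where
$v' = \theta v$. By Lemma \ref{lem:split},
\begin{align*}
2^{h+1} \varphi(z_1,z_2,z_3) &= \Omega(u_1,u_2,u_3) +
\Omega(v'_1,v'_2,v'_3) + \sum_{\mathrm{cyc}} t_3
\big( G(u_1,v'_2) - G(u_2,v'_1) \big), \\
2^{h+1} z_1 \cdot z_2 &= G(u_1,v'_2) + G(u_2,v'_1) - 2^{h+1} t_1 t_2.
\end{align*}
The first line is (\ref{eq:Omega}) for $D_{h+1}$. The two lines together
show that $(u,v',t) \mapsto (v',u,-t)$ is a suitable new involution.
\end{proof}

From now on $h = n - 4$, and $W$ is identified with $D_h$. We compute
$\omega_z$ with $\Omega$, ignoring the factor $2^h$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sparse elements}
\label{sctn:sparse}

The \dfn{weight} of a word is its number of ones. Let $p + e_j$ be the
word obtained from $p$ by changing its $j$th letter, and let $p_{<j}$ be
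the word formed by the first $j-1$ letters of $p$.

\begin{defn}
Let $S$ be a non-empty set of addresses of even weight. An element $z$
of $W$ is \dfn{supported on $S$} if its only possibly non-zero coordinates
are the blocks $z_s$ with $s$ in $S$. Let $E_S \cong \cN^S$ be the set of
such elements for which all of these blocks lie in $\cN$.
\end{defn}

For $z$ supported on $S$, define a linear map
$B_z \colon \C^{\text{nodes}} \to (\C^7)^{\text{addresses}}$ by
\[
(B_z \lambda)_p = \sum_{j=1}^h (-1)^{p_j + 1} \lambda_{p_{<j}} \, z_{p+e_j}.
\]
We regard $B_z$ as a matrix with entries in $\C^7$. Its rows are the
addresses, and its columns are the nodes. For each $s$ in $S$ and each
position $j$, it has the entry $\pm z_s$ in row $s + e_j$ and column
$s_{<j}$. All other entries are zero.

\begin{prop}
\label{prop:rank}
If $z$ is supported on $S$, then
\[
\rank \omega_z = \sum_{s \in S} \rank \omega_{z_s} + 2 \rank B_z.
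\]
\end{prop}

\begin{proof}
Formula (\ref{eq:Omega}) gives
\begin{equation}
\label{eq:omega}
\omega_z(x,y) = \sum_{s \in S} \varphi(z_s,x_s,y_s) +
\sum_p \Big( (B_z t(y))_p \cdot x_p - (B_z t(x))_p \cdot y_p \Big).
\end{equation}
The first sum involves only blocks of even weight. The second involves
only nodes and blocks of odd weight, and it has rank $2 \rank B_z$.
\end{proof}

\begin{remark}
If $S$ is a single address and $z$ belongs to $E_S$, then
$\rank \omega_z = 4 + 2h$. So $\Ann(z)$ has the maximal dimension
$2^n - 4n + 4$. If $S = \{ 000 \cdots 0,\ 110 \cdots 0 \}$ and the two
blocks are proportional, then $\rank B_z = 2h - 2$, and $\Ann(z)$ has
dimension $2^n - 8n + 20$. This is the extremal value found in
\cite[Section 8]{BCDI}.
\end{remark}

We want to know that an element of $E_S$ cannot leave $E_S$ while its rank
stays constant. The next lemma reduces this to a linear computation.

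\begin{lemma}
\label{lem:rigid}
Let $E$ be a smooth submanifold of $W$, and let $H(e) \subseteq \ker \omega_e$
be a subspace of constant dimension that depends continuously on $e \in E$.
Let $z$ belong to $E$. Suppose that every $w$ in $W$ for which $\omega_w$
restricts to zero on $H(z)$ is tangent to $E$ at $z$. Then every $z'$
near $z$ with $\rank \omega_{z'} = \rank \omega_z$ belongs to $E$.
\end{lemma}

\begin{proof}
Otherwise there are elements $z_l = e_l + w_l$ of the same rank as $z$,
where $e_l \in E$ tends to $z$, and where $w_l$ is a non-zero vector that
tends to $0$ and is normal to $E$ at $e_l$ in the Euclidean metric. We
may assume that $w_l / |w_l|$ converges to a unit normal vector $w$ at $z$.
Given $x$ and $y$ in $H(z)$, choose $x_l$ and $y_l$ in $H(e_l)$ that
converge to them.

Let $C$ be a complement of $\ker \omega_z$. For large $l$, the form
$\omega_{z_l}$ is non-degenerate on $C$, with bounded inverse. By
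equality of ranks, $C$ is also a complement of $\ker \omega_{z_l}$. Let
$x'_l$ be the projection of $x_l$ to $C$ along $\ker \omega_{z_l}$. Since
$\omega_{z_l}(x'_l,-) = \omega_{z_l}(x_l,-) = \omega_{w_l}(x_l,-)$, we have
$x'_l = O(|w_l|)$. Therefore
\[
\omega_{w_l}(x_l,y_l) = \omega_{z_l}(x'_l,y_l) = \omega_{w_l}(x'_l,y_l)
= O(|w_l|^2).
\]
Dividing by $|w_l|$ gives $\omega_w(x,y) = 0$ in the limit. Hence $w$ is
tangent to $E$, which is a contradiction.
\end{proof}

\begin{thm}
\label{thm:rigid}
Let $S$ be a non-empty set of addresses of even weight, all of which end
in $00$. Then $E_S \cap Z_r$ is open and closed in $Z_r$ for every $r$.
\end{thm}

\begin{proof}
Let $z \in Z_r$ be a limit of elements of $E_S \cap Z_r$. It is supported
on $S$, and its blocks are isotropic. No term in Proposition
\ref{prop:rank} can increase in the limit, so none can decrease. Thus no
$z_s$ is zero. This shows that $E_S \cap Z_r$ is closed.

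For openness we apply Lemma \ref{lem:rigid}. For $z$ in $E_S$, define
\[
H_p =
\begin{cases}
\ker \omega_{z_p} & \text{if $p$ belongs to $S$,} \\
0 & \text{if $p$ ends in $00$ and does not belong to $S$,} \\
(z_{q00})^\perp & \text{if $p$ is $q01$ or $q10$, where $q00$ belongs to $S$,} \\
\C^7 & \text{otherwise.}
\end{cases}
\]
Call a node \dfn{vacant} if it is not a prefix of an element of $S$, and
let $\epsilon_\nu$ be the basis vector corresponding to the node $\nu$.
Let $H(z)$ be spanned by the subspaces $H_p$ of the blocks and by the
$\epsilon_\nu$ with $\nu$ vacant. Vacant columns of $B_z$ are zero, and
$H_p$ is orthogonal to every entry in row $p$. So (\ref{eq:omega}) shows
that $H(z)$ is contained in $\ker \omega_z$. It has constant dimension
and varies continuously.

Suppose that $\omega_w$ restricts to zero on $H(z)$. We must show that
$w_s \cdot z_s = 0$ for $s$ in $S$, and that all other coordinates of $w$
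vanish. Each formula below is read off from (\ref{eq:Omega}).

For $x$ and $y$ in the same block $p$, we have
$\omega_w(x,y) = \varphi(w_p,x,y)$. By Lemma \ref{lem:oct}, it follows
that $w_s \cdot z_s = 0$ for $s$ in $S$, and that $w_p = 0$ if $p$ does not
end in $00$. If $p = q00$ is not in $S$, then $q0$ is vacant and
$H_{q01} = \C^7$. For $x$ in the block $q01$, we have
$\omega_w(x,\epsilon_{q0}) = w_p \cdot x$, so again $w_p = 0$.

Now let $\nu$ be a node of length $j-1$. If $p$ begins with $\nu$, then
\[
\omega_w(x,y) = \pm t_\nu(w) \, x \cdot y
\]
for $x$ in the block $p$ and $y$ in the block $p + e_j$. If $p$ can be
chosen to end in $11$, then $H_p = \C^7$ and $H_{p+e_j} \neq 0$, so
$t_\nu(w) = 0$. Otherwise $\nu = q0$, with $q$ of length $h-2$. If $q00$
belongs to $S$, then $H_{q00}$ and $H_{q01}$ have dimensions $3$ and $6$.
They cannot be orthogonal in $\C^7$, so $t_\nu(w) = 0$. If $q00$ does not
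belong to $S$, then $q$ and $q1$ are vacant, and
$\omega_w(\epsilon_q, \epsilon_{q1})$ is a non-zero multiple of $t_\nu(w)$.
So $t_\nu(w) = 0$ in this case also.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear systems}
\label{sctn:linear}

Fix an integer $d \geq 1$ and a finite set $R$. For each $\alpha$ in $R$,
fix a subset $I_\alpha$ of $\{1, \ldots, d\}$ and an element $i_\alpha$ of
$I_\alpha$. Consider tuples
\[
y = (\beta_\alpha, y_{\alpha i})_{\alpha \in R,\ i \in I_\alpha}
\]
of elements of $\cN$, and put
\[
\Lambda(y) = \Big\{ \lambda \in \C^d :
\sum_{i \in I_\alpha} \lambda_i y_{\alpha i} = 0
\text{ for all $\alpha$ in $R$} \Big\}.
\]

\begin{defn}
\label{defn:M}
Let $\cM$ be the variety of tuples $y$ such that
\begin{enumerate}
\item $y_{\alpha i}$ is proportional to $\beta_\alpha$ if and only if
$i = i_\alpha$, and
\item $\Lambda(y)$ has dimension $3$.
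\end{enumerate}
We call $\cM$ \dfn{non-degenerate} if, for every $y$ in $\cM$, none of the
coordinates $\lambda_1, \ldots, \lambda_d$ vanishes identically on
$\Lambda(y)$.
\end{defn}

The goal of this section is to realize a non-degenerate $\cM$ inside
$Z_r$. The difficulty is that each block $z_s$ occurs in $h$ columns of
$B_z$, whereas $y_{\alpha i}$ should occur only once. We will add
further blocks whose columns absorb all of the unwanted occurrences.

\subsection{The support}

Let $\Gamma$ be the graph on $\{0,1\}^d$ in which $v$ and $v + e_j$ are
joined by an \dfn{edge of direction $j$} whenever $v_{<j}$ consists of
zeros. Equivalently, each non-zero $v$ is joined to the word obtained by
replacing its first one by a zero. So $\Gamma$ is a tree, and the
distance from $0$ to $v$ is the weight of $v$. Removing $0$ leaves $d$
subtrees $\Gamma_1, \ldots, \Gamma_d$. The subtree $\Gamma_i$ consists of
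the words whose last one is in position $i$, and it is attached to $0$ at
the vertex $e_i$.

Choose words $a_\alpha$, for $\alpha$ in $R \sqcup \{*\}$, of equal length
and even weight, any two of which differ in at least three positions. Fix
$\ell \geq 0$. The elements of $S$ will have six fields:
\[
s = (0^\ell,\ v,\ a,\ \tau,\ \kappa,\ 00).
\]
Here $v$ is a vertex of $\Gamma$, the word $a$ is one of the $a_\alpha$,
the word $\tau$ is $00$ or $11$, and the \dfn{label} $\kappa$ has length
$2^d - 1$. We turn words of length $d$ into labels by appending zeros.
The set $S$ is the union of the following \dfn{layers}.
\begin{enumerate}
\item
The \dfn{guard} has one address for each $v$ in $\Gamma$, with $a = a_*$
and $\tau = 00$. Its label is the indicator function of the path from $0$
to $v$, where the positions of the label are indexed by the $2^d - 1$
edges of $\Gamma$.
\item
For $\alpha$ in $R$, the \dfn{hub $\alpha$} has one address for each $v$ in
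$\Gamma$, with $a = a_\alpha$ and $\tau = 00$. Its label is $v$.
\item
For $\alpha$ in $R$ and $i$ in $I_\alpha$, the \dfn{branch $(\alpha,i)$} has
one address for each $v$ in $\Gamma_i$, with $a = a_\alpha$ and $\tau = 11$.
Its label is $v$ with the letters in positions $1$ and $i$ interchanged.
\end{enumerate}

In each case $\kappa$ and $v$ have the same weight, so Theorem
\ref{thm:rigid} applies to $S$. We record four properties of the
construction.
\begin{itemize}
\item[(S1)] An element of $S$ is determined by $(v,a,\tau)$.
\item[(S2)] Within a layer, distinct vertices have distinct labels, and
the labels of adjacent vertices of $\Gamma$ differ in exactly one position.
\item[(S3)] The label of the branch $(\alpha,i)$ at $e_i$ is $e_1$,
independently of $i$.
\item[(S4)] The branch $(\alpha,i)$ and the hub $\alpha$ have the same label
at each vertex of $\Gamma_i$ that begins with $1$. Such a vertex exists.
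\end{itemize}

For $z$ in $E_S$, let $\beta_*$ and $\beta_\alpha$ be the blocks of the guard
and of the hub $\alpha$ at the vertex $0$. Let $y_{\alpha i}$ be the block
of the branch $(\alpha,i)$ at the vertex $e_i$. This defines a tuple
$y(z) = (\beta_\alpha, y_{\alpha i})$. We say that $z$ is \dfn{coherent} if
any two blocks in the same layer are proportional.

\subsection{The matrix}

A column of $B_z$ indexed by a node of length $j-1$ is associated with the
position $j$, and hence with one of the six fields. The \dfn{main part} of
$B_z$ consists of the non-zero columns associated with the fields $v$ and
$\kappa$. Note that the set of non-zero columns is the same for all $z$ in
$E_S$.

\begin{lemma}
\label{lem:summands}
For $z$ in $E_S$, the matrix $B_z$ is the direct sum of
\begin{enumerate}
\item its main part;
\item one summand for each pair $s$, $s'$ in $S$ that differ only in the
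field $\tau$, whose rank is $2$ if $z_s$ and $z_{s'}$ are proportional and
is $3$ otherwise; and
\item a summand of rank $\ell + \rho_0$, where $\rho_0$ depends on neither
$z$ nor $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing one letter in any of the fields $0^\ell$, $a$, $\tau$, or $00$
produces a value of that field that does not occur in $S$. So the columns
associated with these four fields, and those of the main part, have their
entries in five disjoint sets of rows.

For the fields $0^\ell$, $a$, and $00$, the changed letter can be recovered
from the row. Each such row therefore has at most one non-zero entry, and
the non-zero columns are independent. Exactly $\ell$ of them come from the
first field.

The columns associated with $\tau$ split further according to $(v,a)$. By
(S1), at most two elements of $S$ have a given $(v,a)$. Each row again has
at most one non-zero entry, unless there are two such elements $s$ and $s'$
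and they have the same label. In that case the summand is, up to the signs
of its entries,
\[
\begin{pmatrix} z_{s'} & z_s & 0 \\ z_s & 0 & z_{s'} \end{pmatrix}.
\]
The last two columns are independent. The first lies in their span if and
only if $z_s$ and $z_{s'}$ are proportional.
\end{proof}

For a function $\lambda$ on nodes and for $1 \leq j \leq d$, write
$\lambda_j$ for its value at the node $0^{\ell + j - 1}$.

\begin{lemma}
\label{lem:main-part}
Let $z$ belong to $E_S$. The map
$\lambda \mapsto (\lambda_1, \ldots, \lambda_d)$ is an isomorphism from the
kernel of the main part of $B_z$ onto the subspace $\Lambda'(z)$ of
$\Lambda(y(z))$ defined by the conditions
\begin{equation}
\label{eq:edge}
\lambda_j z_s \in \C z_{s'}.
\end{equation}
Here $(s,s')$ ranges over the ordered pairs of addresses in a common layer
whose vertices are joined by an edge of $\Gamma$, and $j$ is the direction
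of that edge.
\end{lemma}

\begin{proof}
Consider a row $(0^\ell, v', a, \tau, \kappa, 00)$. By (S1), a non-zero
column associated with the label field has exactly one non-zero entry, and
our row meets at most one such column. It meets one precisely when $S$ has
an element $s'$ with the given $(v',a,\tau)$ whose label differs from
$\kappa$ in one position. The entry is then $\pm z_{s'}$; call it the
private entry of the row. The other entries come from elements of $S$ with
the given $(a,\tau,\kappa)$ and with vertex $v = v' + e_j$ for some $j$.
They lie in the columns $0^\ell v_{<j}$.

Suppose that $v_{<j}$ is non-zero, so that $v$ and $v' = v + e_j$ are not
adjacent in $\Gamma$. Their labels in the guard differ in more than one
position. Take the address of the guard at $v$, and replace $v$ by $v'$.
The resulting row has no private entry, and by (S2) it has exactly one other
entry. It gives the equation $\lambda_{0^\ell v_{<j}} = 0$. We may
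therefore delete all of these columns. The remaining entries that are not
private correspond to edges of $\Gamma$, and an edge of direction $j$ is
multiplied by $\lambda_j$.

Consider a row that contains such an entry $\pm z_s$, and suppose that
$\tau = 00$ or $v' \neq 0$. The layer of $s$ has an address $s'$ at $v'$,
and it contains every element of $S$ with the given $(a,\tau)$ whose vertex
is adjacent to $v'$ in $\Gamma$. By (S2), the row has exactly two non-zero
entries, namely $\pm z_s$ and the private entry $\pm z_{s'}$. Its equation
can be solved for the private unknown if and only if (\ref{eq:edge}) holds,
and the solution is unique. Every pair $(s,s')$ in the statement arises in
this way.

If $\tau = 11$ and $v' = 0$, there is no private entry. By (S3), there is
one non-zero row of this kind for each $\alpha$, and its equation is
$\sum_{i \in I_\alpha} \lambda_i y_{\alpha i} = 0$. Any other non-zero row
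has only a private entry, and it forces the corresponding unknown to vanish.
\end{proof}

\begin{thm}
\label{thm:linear}
Suppose that $\cM$ is non-empty and non-degenerate. Let $Q$ be the set of
coherent $z$ in $E_S$ such that $y(z)$ belongs to $\cM$. Then $Q$ is open
and closed in $Z_r$, where $n = n_0 + \ell$ and $r = r_0 + 2\ell$ for
constants $n_0$ and $r_0$. Moreover,
\[
Q \cong \cM \times \cN \times (\C^*)^{m_0}
\]
for a constant $m_0$.
\end{thm}

\begin{proof}
Let $E'$ be the subset of $E_S$ defined by the following conditions on the
summands in Lemma \ref{lem:summands}. The main part has a kernel of
dimension $3$. A summand of type (2) that comes from the hub $\alpha$ and
the branch $(\alpha,i)$ has rank $2$ if $i = i_\alpha$ and rank $3$
otherwise. By Proposition \ref{prop:rank}, $E'$ is contained in $Z_r$ for
some $r$ of the stated form.

The rank of each summand is lower semicontinuous, and the sum of these ranks
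is constant on $E_S \cap Z_r$. So each rank is locally constant there.
Together with Theorem \ref{thm:rigid}, this shows that $E'$ is open and
closed in $Z_r$.

If $z$ is coherent, then $\Lambda'(z) = \Lambda(y(z))$. Using (S4), we see
that $Q$ is exactly the set of coherent elements of $E'$. In particular it
is closed in $E'$. On $E'$, the space $\Lambda'(z)$ varies continuously,
since it is the isomorphic image of the kernel of a matrix of constant rank.
By non-degeneracy, no $\lambda_j$ vanishes identically on $\Lambda'(z)$ if
$z$ belongs to $Q$. The same then holds for all nearby $z$ in $E'$. Since
each layer is indexed by a connected subtree of $\Gamma$, conditions
(\ref{eq:edge}) force these $z$ to be coherent. Thus $Q$ is open in $E'$.

Finally, a coherent element is given by $y(z)$, by $\beta_*$, and by one
non-zero scalar for each remaining address of $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

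\section{Universality}
\label{sctn:univ}

Let $Y$ be a non-empty affine variety defined over $\Q$. Write each of its
equations as an equality of two polynomials with non-negative integer
coefficients. Evaluate both sides by successive additions and
multiplications, and introduce a new coordinate for each intermediate
result. We obtain a finite set $\Xi$ of symbols, including $0$ and $1$, and
an identification of $Y$ with the set of all $x$ in $\C^\Xi$ that satisfy
$x_0 = 0$, $x_1 = 1$, and a finite list of equations
\begin{equation}
\label{eq:basic}
x_\zeta = x_\mu x_\xi + x_\eta.
\end{equation}

We translate these equations into incidences in the manner of von Staudt.
Introduce letters $P_{\xi\eta}$ for $\xi$ and $\eta$ in $\Xi$, letters
$L_\mu$ for $\mu$ in $\Xi$, and one more letter $L_\infty$. Put
$O = P_{00}$. The $P_{\xi\eta}$ will be points of an affine plane, and the
other letters will be directions.

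\begin{defn}
\label{defn:config}
A \dfn{configuration} assigns a vector in $\C^3$ to each letter, in such a
way that $O$, $L_0$, $L_\infty$ is the standard basis and the following
conditions hold for all $\xi$, $\eta$, and $\mu$ in $\Xi$. Angle brackets
denote linear spans.
\begin{enumerate}
\item $P_{\xi\eta} \in \langle O, L_0, L_\infty \rangle$ and
$O \in \langle P_{\xi\eta}, L_0, L_\infty \rangle$.
\item $L_\mu \in \langle L_0, L_\infty \rangle$ and
$L_0 \in \langle L_\mu, L_\infty \rangle$.
\item $L_0 \in \langle O, P_{11}, L_\infty \rangle$ and
$L_\infty \in \langle O, P_{11}, L_0 \rangle$.
\item $P_{\xi\eta} \in \langle P_{\xi 0}, L_\infty \rangle$ and
$P_{\xi\eta} \in \langle P_{0\eta}, L_0 \rangle$.
\item $P_{1\mu} \in \langle O, L_\mu \rangle$ and
$P_{\xi\xi} \in \langle O, L_1 \rangle$.
\item $P_{\xi\zeta} \in \langle P_{0\eta}, L_\mu \rangle$ for each equation
(\ref{eq:basic}) on the list.
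\end{enumerate}
We omit the vacuous conditions, in which the letter on the left also occurs
on the right.
\end{defn}

The first half of (1) is automatic in $\C^3$, but we keep it because it
will bound the dimension of $\Lambda(y)$.

\begin{lemma}
\label{lem:config}
The variety of configurations is isomorphic to the product of $Y$ with an
algebraic torus. In each condition, the vector on the left is non-zero and
the vectors on the right are independent. When the former is expanded in
terms of the latter, each coefficient has the form $\pm x_\xi \chi$, where
$\xi$ belongs to $\Xi$ and $\chi$ is a Laurent monomial on the torus.
\end{lemma}

\begin{proof}
Condition (1) says that each $P_{\xi\eta}$ has non-zero first coordinate.
Condition (2) says that each $L_\mu$ has first coordinate zero and second
coordinate non-zero. Condition (3) says that $P_{11}$ is a multiple of
$(1,\rho,\sigma)$, with $\rho$ and $\sigma$ non-zero. Condition (4) then
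says that $P_{\xi\eta}$ is a multiple of $(1, \rho x_\xi, \sigma x'_\eta)$ for
certain $x$ and $x'$ in $\C^\Xi$, with $x_0 = x'_0 = 0$ and $x_1 = x'_1 = 1$.
The first half of (5) says that $L_\mu$ is a multiple of
$(0, \rho, \sigma x'_\mu)$, and the second half says that $x = x'$. Finally,
(6) is equation (\ref{eq:basic}). So the configurations are exactly the
assignments
\[
P_{\xi\eta} = \gamma_{\xi\eta} (1,\ \rho x_\xi,\ \sigma x_\eta), \qquad
L_\mu = \delta_\mu (0,\ 1,\ \sigma \rho^{-1} x_\mu), \qquad
L_\infty = (0,0,1),
\]
where $x$ belongs to $Y$, where $\gamma_{00} = \delta_0 = 1$, and where
$\rho$, $\sigma$, and the other $\gamma_{\xi\eta}$ and $\delta_\mu$ are
arbitrary elements of $\C^*$. The remaining claims can be read off from
these formulas. For example, in (6) the two coefficients are
$\gamma_{\xi\zeta} \gamma_{0\eta}^{-1}$ and
$x_\xi \rho \gamma_{\xi\zeta} \delta_\mu^{-1}$.
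\end{proof}

We now choose the data for Section \ref{sctn:linear}. Let $R$ be the list
of conditions in Definition \ref{defn:config}. Identify
$\{1, \ldots, d\}$ with the set of letters, enlarged by one new index
$\alpha'$ for each $\alpha$ in $R$. For a condition $\alpha$, let $i_\alpha$
be the letter on its left, let $J_\alpha$ be the set of letters on its
right, and let
\[
I_\alpha = \{ i_\alpha \} \cup J_\alpha \cup \{ \alpha' \}.
\]
The index $\alpha'$ allows a coefficient in the condition to pass through
zero while all of the vectors $y_{\alpha j}$ stay non-zero.

\begin{prop}
\label{prop:M}
For these data, $\cM$ is non-degenerate, and it is isomorphic to the product
of $Y \times \cN_2^R$ with an algebraic torus.
\end{prop}

\begin{proof}
Let $y$ satisfy part (1) of Definition \ref{defn:M}. Regard the coordinates
$\lambda_i$ as elements of the dual space $\Lambda(y)^*$, which they span.
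Put $f_\alpha = -y_{\alpha i_\alpha}$ and $g_\alpha = y_{\alpha \alpha'}$.
These two vectors are independent. In $\Lambda(y)^* \otimes \C^7$ we have
\begin{equation}
\label{eq:tensor}
\sum_{j \in J_\alpha} \lambda_j \otimes y_{\alpha j} =
\lambda_{i_\alpha} \otimes f_\alpha - \lambda_{\alpha'} \otimes g_\alpha.
\end{equation}
Hence $\lambda_{i_\alpha}$ and $\lambda_{\alpha'}$ both lie in the span of
the $\lambda_j$ with $j$ in $J_\alpha$. By the first halves of conditions
(1) and (2), the three coordinates indexed by $O$, $L_0$, and $L_\infty$ span
$\Lambda(y)^*$. In particular, $\dim \Lambda(y) \leq 3$.

Suppose now that $y$ belongs to $\cM$. Then these three coordinates form a
basis, and the $\lambda_i$ indexed by letters form a configuration. By Lemma
\ref{lem:config}, there are unique expansions
\[
\lambda_{i_\alpha} = \sum_{j \in J_\alpha} m_{\alpha j} \lambda_j, \qquad
\lambda_{\alpha'} = - \sum_{j \in J_\alpha} u_{\alpha j} \lambda_j,
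\]
and (\ref{eq:tensor}) is equivalent to
\begin{equation}
\label{eq:param}
y_{\alpha j} = m_{\alpha j} f_\alpha + u_{\alpha j} g_\alpha
\qquad \text{for all $j$ in $J_\alpha$.}
\end{equation}
Every $u_{\alpha j}$ is non-zero, because $y_{\alpha j}$ is not proportional
to $f_\alpha$. So $\lambda_{\alpha'} \neq 0$, and $\cM$ is non-degenerate.
Some $m_{\alpha j}$ is non-zero, because $\lambda_{i_\alpha} \neq 0$. For
this $j$, the equation $y_{\alpha j} \cdot y_{\alpha j} = 0$ gives
$f_\alpha \cdot g_\alpha = 0$. Thus $(f_\alpha, g_\alpha)$ belongs to $\cN_2$.

Conversely, choose a configuration, which determines the $m_{\alpha j}$.
Choose arbitrary pairs $(f_\alpha,g_\alpha)$ in $\cN_2$, scalars
$u_{\alpha j}$ in $\C^*$, and vectors $\beta_\alpha$ in $\C^* f_\alpha$.
Define $y$ by (\ref{eq:param}), with $y_{\alpha i_\alpha} = -f_\alpha$ and
$y_{\alpha\alpha'} = g_\alpha$. Its entries lie in $\cN$, and it satisfies
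part (1) of Definition \ref{defn:M}. Extend the configuration to the indices
$\alpha'$ by the displayed formula for $\lambda_{\alpha'}$. Then
(\ref{eq:tensor}) holds in $\C^3 \otimes \C^7$, so the three coordinates of
$\C^3$ provide three independent elements of $\Lambda(y)$. By the first
paragraph, $y$ belongs to $\cM$.

These two constructions are inverse to each other. Both are regular maps,
since the first only involves solving linear systems of constant rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First suppose that $Y$ is defined over $\Q$. By Theorem \ref{thm:linear} and
Proposition \ref{prop:M}, for each $n \geq n_0$ some $Z_r$ has an open and
closed subvariety
\begin{equation}
\label{eq:Q}
Q \cong Y \times \cN \times \cN_2^b \times (\C^*)^m,
\end{equation}
where $b$, $m$, and $r - 2n$ are independent of $n$. By Lemma \ref{lem:ann},
its elements have annihilators of dimension $2^n - 4n + 4 - c$, where
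$c = 2r - 4n + 8$ is also independent of $n$. This dimension is positive for
large $n$. The set $Q$ is invariant under scaling, and each ray in $Q$
contains exactly one point with $|\beta_*| = 1$. Now (\ref{eq:stiefel})
identifies $Q / \R_{>0}$ with the product in the theorem.

If $Y$ is defined over a number field $\Q(\vartheta)$, replace $\vartheta$ in
its equations by a new variable, and require this variable to be a root of the
minimal polynomial of $\vartheta$. The result is a variety over $\Q$ that
contains $Y$ as an open and closed subset. Apply the first case to it.
\end{proof}

For a finite simplicial complex $K$, we use its standard complexification
$Y_K$. This is the set of complex-valued functions $w$ on the vertices such
that $\sum_v w_v = 1$, and such that $\prod_{v \in A} w_v = 0$ whenever the set
$A$ is not a simplex. The points of $Y_K$ with non-negative real coordinates
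form the polyhedron $K$. There is a retraction
\begin{equation}
\label{eq:retract}
\pi \colon Y_K \to K, \qquad \pi(w)_v = \frac{|w_v|}{\sum_u |w_u|}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
The segment from $w$ to $\pi(w)$ lies in $Y_K$, so $Y_K$ is homotopy
equivalent to $K$. Apply Theorem \ref{thm:main} to $Y_K$. For the last claim,
note that $V_2(\R^7)$ and $V_4(\R^7)$ are simply connected.
\end{proof}

\begin{ques}
What is the smallest $c$ for which $\ZD_{2^n - 4n + 4 - c}(A_n)$ fails to be a
manifold when $n$ is large?
\end{ques}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The stable spaces}
\label{sctn:stable}

In general, the homology of an open subset says little about the homology of
the whole space. To pass from a stratum to $T^c_n$, we need to control the
closures of the fibers of the projection $Q \to Y$ in (\ref{eq:Q}).

Keep the notation of Section \ref{sctn:univ}. Let $Y^\circ$ be the open subset
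of $Y$ on which $x_\xi \neq 0$ for all symbols $\xi$ other than $0$, and let
$Q^\circ$ be its preimage in $Q$. Suppose that $Y^\circ$ contains a point
$x^0$, and let $F \subseteq W$ be the fiber of $Q$ over $x^0$. It is a smooth,
connected, locally closed subvariety that is invariant under scaling.

\begin{lemma}
\label{lem:trivial}
There is a continuous map $\Delta \colon Y^\circ \to GL(W)$ such that
$(x,z) \mapsto \Delta(x) z$ is a homeomorphism $Y^\circ \times F \to Q^\circ$
over $Y^\circ$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:config}, each $m_{\alpha j}$ has the form $\pm x_\xi \chi$.
If $\xi$ is not the symbol $0$, let $\Delta(x)$ multiply all blocks in the
branch $(\alpha,j)$ by $x_\xi / x^0_\xi$. Let it fix all other coordinates of
$W$. In the parametrization (\ref{eq:param}), this replaces $x^0$ by $x$,
multiplies each $u_{\alpha j}$ by a non-zero scalar depending only on $x$, and
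leaves the other parameters alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Let $K'$ be the simplicial suspension of $K$, with poles $p_+$ and $p_-$, and
let $Y = Y_{K'}$. Present $Y$ as in Section \ref{sctn:univ}, starting from the
coordinates $1 + w_v$. These are positive on $K'$. Every intermediate result
is built from them and from $1$ by sums and products, so it is also positive on
$K'$. Thus $K'$ is contained in $Y^\circ$.

We write $A^+$ for the one-point compactification of a space $A$. Let
$C \subseteq K'$ be the set where $w_{p_+} \leq 1 - \varepsilon$, for a small
$\varepsilon > 0$. It is a contractible subpolyhedron, so $K' \to K'/C$ is a
homotopy equivalence. Suppose that $w \in Y$ and that $\pi(w)$ lies in the
closure of $K' - C$, where $\pi$ is the retraction (\ref{eq:retract}). The sum
$s = \sum_{v \neq p_+} |w_v|$ then satisfies
\[
s \leq \varepsilon (s + |w_{p_+}|) \leq \varepsilon (1 + 2s).
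\]
If $\varepsilon$ is small enough, these points $w$ therefore form a compact
subset of $Y^\circ$. So $\pi$ induces a continuous map
$(Y^\circ)^+ \to K'/C$ whose restriction to $K'$ is the quotient map.

Identify the unit sphere of $W$ with $(W - 0)/\R_{>0}$. Let $M = F/\R_{>0}$,
let $\overline M$ be its closure in the sphere, and let $e = \dim M$. The
number $e$ is independent of $n$. The manifold $M$ is oriented and connected,
and it is open in the compact semialgebraic set $\overline M$. Because $F$ is
a complex variety, $\overline M - M$ has dimension at most $e - 2$. Hence
there is a fundamental class $[\overline M]$ in $H_e(\overline M;\Z)$. It maps
to a generator under the map $\overline M \to M^+ \to S^e$ that collapses the
complement of a small ball in $M$.

The space $T^c_n$ is closed in the sphere, so Lemma \ref{lem:trivial} gives a
map
\[
\iota \colon K' \times \overline M \to T^c_n, \qquad
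\iota(x,[z]) = [\Delta(x) z].
\]
On the other hand, $Q^\circ/\R_{>0} \cong Y^\circ \times M$ is open in $T^c_n$.
Collapsing its complement gives a map
\[
q \colon T^c_n \to (Y^\circ)^+ \wedge M^+ \to (K'/C) \wedge S^e.
\]
If $\iota(x,[z])$ lies in $Q^\circ/\R_{>0}$, then by continuity its projection
to $Y$ is $x$, so $[z]$ lies in $M$. It follows that $q\iota$ is induced by the
product of the two collapse maps $K' \to K'/C$ and $\overline M \to S^e$.
Therefore, for $i \geq 0$, the composition
\[
H_{i+1}(K') \xrightarrow{\ \iota_*(- \times [\overline M])\ }
H_{i+1+e}(T^c_n) \xrightarrow{\ q_*\ }
H_{i+1+e}\big( (K'/C) \wedge S^e \big)
\]
is an isomorphism. The group on the left is $\widetilde H_i(K)$. The image of
$\iota$ is connected, so it lies in a single component $T$, and we may replace
$T^c_n$ by $T$ in the middle. This proves the theorem with $j = e + 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

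\section{Connectivity}
\label{sctn:conn}

This section uses only Section \ref{sctn:cd}. Since $N = 2^{n-1} - 1$, Theorem
\ref{thm:conn} is the combination of Propositions \ref{prop:ZD} and
\ref{prop:X} below.

\begin{prop}
\label{prop:ZD}
The space $\ZD(A_n)$ is $(N-3)$-connected.
\end{prop}

\begin{proof}
Choose a volume form to identify $\bigwedge^{N-1} W^*$ with $W$. The exterior
power $\omega_z^{(N-1)/2}$ becomes a vector that depends polynomially on $z$.
It is zero if $\rank \omega_z < N - 1$, and otherwise it spans
$\ker \omega_z = \C z$. It therefore equals $P(z) z$ for a homogeneous
polynomial $P$ of degree $(N-3)/2$. By Lemma \ref{lem:ann}, $\ZD(A_n)$ is the
intersection of the unit sphere of $W$ with $P^{-1}(0)$. The polynomial $P$ is
non-zero, since standard basis vectors are alternative \cite[Lemma 4.4]{BDI}
and hence are not zero-divisors. Finally, the link of any point on a complex
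hypersurface in $\C^N$ is $(N-3)$-connected, whether or not the singularity is
isolated \cite[Theorem 5.2]{Mi2}.
\end{proof}

Let $\Sigma$ be the complex Stiefel manifold of Hermitian-orthonormal pairs in
$W$, and define $\psi \colon \Sigma \to \R$ by $\psi(x,y) = |x \times y|^2$.
Lemma \ref{lem:ann} says that $X_n = \psi^{-1}(0)$.

\begin{lemma}
\label{lem:index}
At every critical point of $\psi$ outside $X_n$, the Hessian is negative
definite on a real subspace of dimension $N - 3$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be such a point. Write $x \times y = \sigma \bar w$, where
$\sigma > 0$ and $|w| = 1$. Then $\varphi(x,y,\xi) = \sigma \, \xi \cdot \bar w$
for all $\xi$, so $x$, $y$, and $w$ are Hermitian-orthonormal. Let $W'$ be their
Hermitian complement, which has dimension $N-3$.

For $(\xi,\eta)$ in $W' \times W'$, orthonormalize the pair $(x + \xi, y + \eta)$.
This defines a map $W' \times W' \to \Sigma$ that is an immersion at the origin.
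The pullback of $\psi$ is
\[
\frac{ | \sigma \bar w + A(\xi,\eta) + \xi \times \eta |^2 }
{ (1 + |\xi|^2)(1 + |\eta|^2) - |\xi \cdot \bar\eta|^2 },
\qquad \text{where } A(\xi,\eta) = \xi \times y + x \times \eta.
\]
Its linear term is $2\sigma \Re( A(\xi,\eta) \cdot w )$. This vanishes, and $A$
is complex-linear, so $A(\xi,\eta) \cdot w = 0$. Also
$A(\xi,\eta) \cdot x = \varphi(\xi,y,x) = 0$ and
$A(\xi,\eta) \cdot y = \varphi(x,\eta,y) = 0$. Thus the image of $A$ has
dimension at most $N-3$, and its kernel has complex dimension at least $N-3$.

On this kernel, the quadratic term of the pullback is
\[
2\sigma \Re \varphi(\xi,\eta,w) - \sigma^2 \big( |\xi|^2 + |\eta|^2 \big).
\]
The real part of a complex quadratic form on $\C^l$ is non-positive on some real
subspace of dimension $l$. The displayed form is negative definite on such a
subspace.
\end{proof}

\begin{prop}
\label{prop:X}
The space $X_n$ is $(N-5)$-connected.
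\end{prop}

\begin{proof}
The function $\psi$ is a real polynomial on a compact real algebraic manifold.
So every sufficiently small $\varepsilon > 0$ is a regular value, and
$\Sigma_\varepsilon = \psi^{-1}[0,\varepsilon]$ deformation retracts onto $X_n$.
Perturb $\psi$ outside $\Sigma_\varepsilon$ so that its critical points there
become non-degenerate. If the perturbation is small in the $C^2$ topology, then
Lemma \ref{lem:index} shows that they all have index at least $N-3$; compare
\cite[Section 22]{Mi1}. Up to homotopy, $\Sigma$ is thus obtained from $X_n$ by
attaching cells of dimension at least $N-3$. Hence
$\pi_i X_n \cong \pi_i \Sigma$ for $i \leq N-5$. These groups vanish because
$\Sigma$ is $(2N-4)$-connected.
\end{proof}

\begin{ques}
Are the bounds of Theorem \ref{thm:conn} attained for every $n$? Does every
finite abelian group occur as a summand in the homology of some $X_n$?
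\end{ques}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
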